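\documentclass[10pt]{amsart}

\usepackage[top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\GG}{\mathbf G}
\newcommand{\mon}{\mathbf H}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\KK}{\mathbf K}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\HL}{\mathrm{HL}(S,\V^\otimes)}
\newcommand{\HLM}{\mathrm{HL}(S,\V^\otimes,\M)}
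\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\typ}{\mathrm{typ}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of the density of typical Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khelifa and Urbanik showed that dimension inequalities on a Hodge sub-datum force the corresponding Hodge locus to be analytically dense, and that strict inequalities force its typical part to be dense. We give a short proof of their theorem in its full generality. It does not invoke the Ax--Schanuel theorem, o-minimality or the algebraicity of period images. Both parts of the theorem come from one tangent space computation on an algebraic incidence variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

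\subsection{Context}
Throughout, $S$ is a smooth irreducible quasi-projective complex variety carrying a polarizable variation of $\Z$-Hodge structures $\V$. We write $(\GG,D)$ for the generic Hodge datum and $\mon$ for the algebraic monodromy group. As in \cite{ku}, we pass to a finite \'etale cover so that the monodromy lies in a torsion-free arithmetic group $\Gamma\subset\GG(\Q)^+$. The period map is then $\Phi:S^\an\to\Gamma\backslash D$.

The Hodge locus $\HL$ is the set of points at which the Mumford--Tate group drops. It arises by intersecting the period image with images of smaller Mumford--Tate domains. Following Klingler \cite{klingler} and Baldi--Klingler--Ullmo \cite{bku}, one calls such an intersection typical when it has the expected dimension. In \cite[Quest.~2.9]{bku} it is asked how to recognize the variations for which typical intersections exist. Khelifa and Urbanik \cite{ku} showed that, up to a boundary case, counting dimensions is enough.

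\subsection{Our results}
The purpose of this note is to give a simpler proof of their theorem. For a strict Hodge sub-datum $(\M,D_M)\subsetneq(\GG,D)$, put
\[
\HLM=\{s\in S^\an \;:\; \MT(\V_s)\subset\gamma\M\gamma^{-1}\text{ for some }\gamma\in\GG(\Q)^+\},
\]
and let $\HLM_\typ$ be the union of the typical components of this set. When the monodromy is simple, the theorem reads as follows.

\begin{theorem}[{\cite[Thm.~1.9]{ku}}]\label{simple}
Suppose that $\mon=\GG^\der$ and that this group is $\Q$-simple. Put $\delta=\dim\Phi(S^\an)+\dim D_M-\dim D$.
\begin{itemize}
\item[(i)] If $\delta\geq0$, then $\HLM$ is dense in $S^\an$.
\item[(ii)] If $\delta>0$, then $\HLM_\typ$ is dense in $S^\an$.
\end{itemize}
\end{theorem}

We prove the general statement \cite[Thm.~3.5]{ku}, which is Theorem \ref{main} below. The idea is to consider all \emph{complex} translates of the compact dual $\check D_M$ at once. Their intersections with the period image fit together into an algebraic variety $Z$, and foliate an open subset of it. The proof then has three ingredients.
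\begin{itemize}
\item[(a)] We compute the tangent space to the Zariski closure of a general leaf. The inequalities imply that a general intersection is transverse, and the strict inequalities imply that a general leaf is Zariski dense in $Z$.
\item[(b)] By Griffiths transversality, a transverse complex translate can be exchanged for a transverse real translate through the same point. Perturbing it to a rational translate gives (i).
\item[(c)] Whether an intersection has the full Mumford--Tate group can be tested in the single representation $\bigwedge^\bullet\Lie\GG$. A Zariski dense leaf passes this test, and hence so do all nearby leaves. This gives (ii).
\end{itemize}
The global inputs are classical: the algebraicity of Hodge bundles, the theorem of the fixed part, and Andr\'e's normality theorem. The theorem of Cattani--Deligne--Kaplan serves only to make sense of the components of the Hodge locus as algebraic varieties.

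\subsection{Related work}
The proof in \cite{ku} applies the Ax--Schanuel theorem of Bakker--Tsimerman \cite{bt} four times, twice on $S$ and twice on minimal weakly special subvarieties. It also uses definable fundamental sets, the definable Chow theorem, cell decomposition, the algebraicity of period images \cite{bbt}, and the finiteness of the set of real conjugacy classes of Mumford--Tate subgroups. None of these results is used here.

Eterovi\'c and Scanlon \cite{es} obtained a criterion similar to (i) for general definable quotient spaces, and Khelifa \cite{khelifa} has extended (i) to mixed variations. Both works rest on Ax--Schanuel. For families of abelian varieties, Baldi, Binyamini, Daw and Urbanik \cite{bbdu} recently treated typicality in the boundary case $\delta=0$ by arithmetic methods, taking \cite{ku} as an input. We have nothing to add on that question.

Two of our arguments are borrowed. First, Lemma \ref{monolemma} and Step 1 of the proof of Proposition \ref{key} adapt the method by which Bl\'azquez-Sanz, Casale, Freitag and Nagloo prove Ax--Schanuel for flat principal bundles \cite[Thm.~A]{bcfn}, namely restricting the connection form to the Zariski closure of a leaf. (See \cite{bt2,bu} for uses of that theorem in Hodge theory.) These two passages amount to a constant rank case of Ax--Schanuel, which is elementary and which we prove in full. Ingredients (b) and (c) are what make a single use of this case sufficient. Second, the perturbation of a real translate to a rational one goes back to Green \cite[Prop.~17.20]{voisin} and Chai \cite{chai}, and is also used in \cite{bku,ku}. We also mention that a comparison between real and complex parameters, in the spirit of (b), appears for the Betti map in \cite[\S5]{acz}.

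\section{Recollections}

The material of this section is standard; see \cite{ggk,klingler}.

\begin{notation}
We put $G=\GG^\ad(\CC)$, $\g=\Lie G$ and $G^+=\GG^\ad(\R)^+$, where $+$ denotes the identity component. The image of $\GG(\Q)^+=\GG(\Q)\cap\GG(\R)^+$ is dense in $G^+$, by real approximation \cite[Prop.~5.1, Thm.~5.4]{milne}.
\end{notation}

\subsection{Hodge data and special subvarieties}\label{data}
A Hodge datum $(\M,D_M)$ consists of the Mumford--Tate group $\M$ of a polarizable Hodge structure $\mathbb S\to\M_\R$ and the $\M(\R)^+$-conjugacy class $D_M$ of that Hodge structure. The group $\M$ is connected and reductive.

A point $y\in D$ defines a Hodge filtration $F_y^\bullet\g$. This identifies $D$ with an open subset of a closed $G$-orbit $\check D$ in a flag variety of $\g$, and $T_y\check D=\g/F^0_y\g$. The stabilizer of $y$ in $G$ is the parabolic subgroup
\begin{equation}\label{levi}
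Q_y=\exp(F^1_y\g)\cdot\KK_y(\CC),
\end{equation}
where $\KK_y$ is the centralizer of $y(\mathbb S)$ in $\GG^\ad_\R$, a connected real algebraic group. For a sub-datum $(\M,D_M)$ of $(\GG,D)$, the domain $D_M$ is open in a closed $\M(\CC)$-orbit $\check D_M\subset\check D$.

The period map lifts to a $\pi_1(S)$-equivariant map $\tilde\Phi:\tilde S\to D$ on the universal cover. Griffiths transversality says that $d\tilde\Phi$ takes its values in $F^{-1}\g/F^0\g$.

Let $f$ be a holomorphic map from an irreducible analytic space to $D$. Outside a countable union of proper closed analytic subsets, $\MT(f(t))$ is one fixed group $\NN$, and $f$ takes all of its values in a single Mumford--Tate domain $D_N$ of $\NN$. The points with $\MT(f(t))=\NN$ are called \emph{Hodge generic}. Applied to local lifts of $\Phi$, this defines the generic Hodge datum $(\GG_Y,D_Y)$ of an irreducible subvariety $Y\subset S$.

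Such a $Y$ is \emph{special} if it is maximal among irreducible subvarieties with the same generic Mumford--Tate group. It is then \emph{typical} if
\[
\dim\Phi(Y^\an)\leq\dim\Phi(S^\an)+\dim D_Y-\dim D .
\]
By \cite{cdk}, the set $\HLM$ is a countable union of special subvarieties. The maximal ones are its \emph{components}.

\subsection{Monodromy}
Write $\GG^\ad=\GG_1\times\dots\times\GG_m$ as a product of $\Q$-simple groups, and accordingly $D=D_1\times\dots\times D_m$. For $I\subset\{1,\dots,m\}$, let $\GG_I$, $\g_I$ and $D_I$ be the partial products, and let $I^c$ be the complement of $I$. The projection $D\to D_I$, its extension to $\check D$ and their differentials are all denoted by $p_I$.

\begin{theorem}[Andr\'e, Deligne, Schmid]\label{andre}
Let $X$ be a smooth connected quasi-projective variety, and let $X\to S$ be a morphism whose image contains a Hodge generic point of $S$. Let $\Gamma_X$ be the image of $\pi_1(X)$ in $\GG^\ad(\Q)$. Then the identity component of the Zariski closure of $\Gamma_X$ is $\GG_I$ for some $I$, and $p_{I^c}\circ\tilde\Phi$ is constant on the universal cover of $X$.
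\end{theorem}

Indeed, the pullback of $\V$ to $X$ has generic Mumford--Tate group $\GG$, so this identity component is a normal $\Q$-subgroup by \cite[Thm.~1]{andre}. The variation with fibre $\Lie\GG_{I^c}$ then has finite monodromy on $X$, so its Hodge filtration is flat by the theorem of the fixed part \cite[(7.22)]{schmid}.

\subsection{Algebraicity of Hodge bundles}

\begin{theorem}[Deligne, Griffiths; {\cite[II.5.9]{deligne}, \cite[(4.13)]{schmid}}]\label{algebraic}
The flat bundle of a polarizable variation of $\Z$-Hodge structures on $S$ has a unique algebraic structure for which the connection is algebraic with regular singularities. The Hodge subbundles are algebraic for this structure, and so are the flat morphisms between such bundles.
\end{theorem}

\section{Density of typical special subvarieties}

From now on we fix a strict Hodge sub-datum $(\M,D_M)\subsetneq(\GG,D)$.

\subsection{The incidence variety}\label{incidence}
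Let $P=\pi_1(S)\backslash(\tilde S\times G)$, where $\pi_1(S)$ acts on $G$ by left multiplication through the monodromy. In local arguments we write points of $P$ as pairs $(s,g)$, and we put $\tau(s,g)=g$. The formulas
\[
\phi(s,g)=g^{-1}\tilde\Phi(s),\qquad \omega=g^{-1}dg
\]
define a map $\phi:P\to\check D$ and a $\g$-valued $1$-form $\omega$ on $P$.

These objects are algebraic. To see this, apply Theorem \ref{algebraic} to the variation $(\mathcal W,\nabla,F^\bullet)$ with fibre $\Lie\GG^\ad$, whose Lie bracket is flat. Since $G=\mathrm{Aut}(\g)^\circ$, the space $P$ is a connected component of the quasi-projective variety of Lie algebra isomorphisms $u:\g\to\mathcal W_s$, $s\in S$. In these terms $\phi(u)=u^{-1}(F^\bullet)$ and $\ad\,\omega=u^{-1}\nabla u$.

The \emph{incidence variety} is
\[
Z=\phi^{-1}(\check D_M)=\{(s,g)\in P\;:\;\tilde\Phi(s)\in g\check D_M\}.
\]
On each fibre of $P\to S$, the map $\phi$ is a fibre bundle over $\check D$ with connected fibres. Hence $Z$ is smooth, $\phi(Z)=\check D_M$, and $Z\to S$ is a surjective submersion with connected fibres. In particular $Z$ is irreducible.

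Let $z=(s,g)\in Z$ and $x=\phi(z)$. Let $a:T_s\tilde S\to T_x\check D$ be the differential of $g^{-1}\tilde\Phi$, and put
\[
E=T_x\check D,\qquad A=a(T_s\tilde S),\qquad B=T_x\check D_M .
\]
Use $\omega$ to identify $T_zP$ with $T_s\tilde S\oplus\g$, and write $\bar\xi\in E$ for the class of $\xi\in\g$. Then $d\phi(v,\xi)=a(v)-\bar\xi$, so that
\begin{equation}\label{tangent}
T_zZ=\{(v,\xi): a(v)-\bar\xi\in B\},\qquad
\omega(T_zZ)=\{\xi:\bar\xi\in A+B\}.
\end{equation}
We call $z$ \emph{transverse} if $A+B=E$. By \eqref{tangent}, this means that $\tau|_Z$ is a submersion at $z$.

Let $U\subset Z$ be the dense Zariski open set on which $\omega|_Z$ has maximal rank. It contains all transverse points. On $U$, the fibres of $\tau$ are submanifolds, and their tangent spaces form the algebraic subbundle $\ker\omega\subset TU$. A \emph{plaque} through $z\in U$ is a small connected open neighbourhood of $z$ in its fibre.

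\subsection{Statement of the result in the general setting}
Number the factors so that $\mon$ has image $\GG_1\times\dots\times\GG_n$ in $\GG^\ad$. Then $\GG^\der$ is an almost direct product $\mon\cdot\LL$, where $\LL$ corresponds to the remaining factors. For $J\subset\{1,\dots,m\}$, let $r_J$ be the generic rank of $p_J\circ\tilde\Phi$. This is the dimension of the projected period image, written $\dim\Phi_J(S^\an)$ in \cite{ku}. Put
\[
\delta(J)=r_J+\dim p_J(D_M)-\dim D_J ,
\]
so that $\delta(\emptyset)=0$.

\begin{definition}[{\cite{ku}}]
The sub-datum $(\M,D_M)$ is \emph{full on the $\LL$-factor} if $\LL\subset\M$. It is \emph{factorwise $\V$-admissible} if $\delta(J)\geq0$ for all non-empty $J\subset\{1,\dots,n\}$, and \emph{factorwise strongly $\V$-admissible} if these inequalities are all strict.
\end{definition}

\begin{theorem}[{\cite[Thm.~3.5]{ku}}]\label{main}
\leavevmode
\begin{itemize}
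\item[(i)] Suppose that $(\M,D_M)$ is factorwise $\V$-admissible and full on the $\LL$-factor. Then $\HLM$ is dense in $S^\an$.
\item[(ii)] Suppose that $(\M,D_M)$ is factorwise strongly $\V$-admissible and that $\mon=\GG^\der$. Then $\HLM_\typ$ is dense in $S^\an$.
\end{itemize}
\end{theorem}

\subsection{Admissibility and the incidence variety}
If $\LL\subset\M$, then $D_M$ is the product of $p_{\{1,\dots,n\}}(D_M)$ with $D_{n+1}\times\dots\times D_m$. The period map is constant in these last factors by Theorem \ref{andre}, so $\delta(J)=\delta(J\cap\{1,\dots,n\})$. If $\mon=\GG^\der$, then $n=m$. The hypotheses of (i) and (ii) therefore imply, respectively,
\begin{align}
\delta(J)&\geq0\quad\text{for all }J\subset\{1,\dots,m\},\label{weak}\\
\delta(J)&>0\quad\text{for all non-empty }J\subset\{1,\dots,m\}.\label{strong}
\end{align}

Call a point of $S$ \emph{general} if it is Hodge generic and each $p_J\circ\tilde\Phi$ has rank $r_J$ there. Locally, the other points form a countable union of proper closed analytic subsets. The main step of the proof is the following.

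\begin{proposition}\label{key}
Let $z\in U$ lie over a general point of $S$, and let $C$ be a plaque through $z$.
\begin{itemize}
\item[(i)] If \eqref{weak} holds, then $z$ is transverse.
\item[(ii)] If \eqref{strong} holds, then $C$ is Zariski dense in $Z$.
\end{itemize}
\end{proposition}

Monodromy enters its proof through the next lemma.

\begin{lemma}\label{monolemma}
Let $X\subset P$ be a smooth connected locally closed subvariety containing a point over a Hodge generic point of $S$. Suppose that $\rr=\omega(T_wX)$ is independent of $w\in X$. Then there is a set $I$ such that $\g_I\subset\rr$ and $p_{I^c}\circ\tilde\Phi$ is locally constant along $X$.
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma \ref{monolemma} and Proposition \ref{key}}

\begin{proof}[Proof of Lemma \ref{monolemma}]
Take $\Gamma_X$ and $I$ as in Theorem \ref{andre}. We must show that $\g_I\subset\rr$.

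On $X$, the form $\omega$ takes its values in $\rr$, and hence so does $d\omega$. The Maurer--Cartan equation $[\omega(v),\omega(v')]=-d\omega(v,v')$ shows that $\rr$ is a Lie subalgebra. Let $R\subset G$ be the corresponding connected Lie subgroup, which need not be closed. Lift a loop in $X$ to a path in $\tilde S\times G$ starting at a base point $(s_0,g_0)$. Along this path $g^{-1}dg\in\rr$, so $g$ stays in $g_0R$. At the end of the path $g=\gamma g_0$, where $\gamma$ is the monodromy of the loop. Thus $\Gamma_X\subset R':=g_0Rg_0^{-1}$.

It follows that $\rr'=\Lie R'$ is normalized by $\Gamma_X$, and hence by $\GG_I(\CC)$. Let $\mathfrak s$ be a simple ideal of the complex Lie algebra $\g_I$. Then $\mathfrak s\cap\rr'$ is an ideal of $\mathfrak s$ containing $[\mathfrak s,\rr']$. If it were zero, then $R'$ would centralize $\mathfrak s$. So would $\Gamma_X$, and then $\GG_I(\CC)$, which is absurd. Hence $\g_I\subset\rr'=\Ad(g_0)\rr$. Since $\g_I$ is an ideal of $\g$, we get $\g_I\subset\rr$.
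\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The Zariski closure of $C$ in $U$ is irreducible, because $C$ is a connected complex manifold. Let $X$ be its smooth locus. The points of $C$ that lie outside $X$, or over a non-general point, form a countable union of proper analytic subsets of $C$. Since $\codim_E(A+B)$ is constant on $U$, we may move $z$ inside $C$ and assume that $z\in X$.

\smallskip
\textit{Step 1 (The tangent space of $X$).}
On an affine open subset of $U$, the bundle $\ker\omega$ is generated by regular vector fields. These are tangent to $C$, so they preserve the ideal of regular functions vanishing on $C$, and are therefore tangent to $X$. Thus $\ker\omega\subset TX$ along $X$.

Consequently $\omega|_X$ has constant rank, and $w\mapsto\omega(T_wX)$ is a morphism from $X$ to a Grassmannian of $\g$. By the constant rank theorem, $\tau$ restricts near $z$ to a submersion from $X$ onto a submanifold $W\subset G$, and there
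\[
\omega(T_wX)=\tau(w)^{-1}\,T_{\tau(w)}W .
\]
As $\tau$ is constant on $C$, our morphism is constant on a neighbourhood of $z$ in $C$. This neighbourhood is Zariski dense in $X$, so $\rr=\omega(T_wX)$ is independent of $w\in X$. Let $I$ be given by Lemma \ref{monolemma}. Since $\g_I\subset\omega(T_zX)$ and $\ker\omega\subset T_zX$, we have
\begin{equation}\label{contains}
\g_I\subset\omega(T_zZ)
\qquad\text{and}\qquad
\{(v,\xi)\in T_zZ:\xi\in\g_I\}\subset T_zX .
\end{equation}

\smallskip
\textit{Step 2 (Linear algebra).}
Put $J=I^c$ and write $E=E_I\oplus E_J$, where $E_I$ and $E_J$ are the images of $\g_I$ and $\g_J$. By \eqref{tangent} and \eqref{contains}, we have $E_I\subset A+B$.

We claim that $p_JA\cap p_JB=0$. Suppose that $p_Ja(v)\in p_JB$. Then $a(v)-\bar\xi\in B$ for some $\xi\in\g_I$. By \eqref{tangent} and \eqref{contains}, the vector $(v,\xi)$ is tangent to $X$. But $p_J\circ\tilde\Phi$ is locally constant along $X$, so $p_Ja(v)=0$, as claimed.

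We have $\dim p_JA=r_J$ because $z$ lies over a general point, and $\dim p_JB=\dim p_J(D_M)$ because $\check D_M$ is homogeneous. Therefore
\[
\codim_E(A+B)=\dim E_J-\dim p_JA-\dim p_JB=-\delta(J).
\]
Under \eqref{weak} both sides vanish, which is (i). Under \eqref{strong} we must have $J=\emptyset$. Then $\g_I=\g$, so $T_zX=T_zZ$ by \eqref{contains}. As $Z$ is irreducible, this gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{simple} assuming Theorem \ref{main}}
This is the case $n=m=1$, in which $\LL$ is trivial and $\delta(\{1\})=\delta$. \qed

\subsection{Proof of Theorem \ref{main} (i)}\label{proofi}
We use only \eqref{weak}. Fix a non-empty open set $O\subset S^\an$.

\smallskip
\textit{Step 1 (A transverse complex translate).}
The image of $U$ in $S^\an$ is open and dense, so there is a point $(s,g)\in U$ lying over a general point of $O$. It is transverse by Proposition \ref{key}(i). With $y=\tilde\Phi(s)$ and $T=d\tilde\Phi(T_s\tilde S)$, this means that
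\[
T+T_y(g\check D_M)=T_y\check D .
\]

\smallskip
\textit{Step 2 (A transverse real translate).}
Choose $g_0\in G^+$ with $y\in g_0D_M$, and put $B_0=T_y(g_0\check D_M)$. The points $g_0^{-1}y$ and $g^{-1}y$ both lie in $\check D_M$, so some $h$ in the image of $\M(\CC)$ sends the first to the second. Then $q=ghg_0^{-1}$ fixes $y$, and $g\check D_M=qg_0\check D_M$. Hence $T+qB_0=T_y\check D$.

Using \eqref{levi}, write $q=uk$ with $u\in\exp(F^1_y\g)$ and $k\in\KK_y(\CC)$. The element $u$ acts trivially on $F_y^{-1}\g/F_y^0\g$, and this space contains $T$ by Griffiths transversality. Applying $u^{-1}$, we obtain
\[
T+kB_0=T_y\check D .
\]
This is a Zariski open condition on $k$, and $\KK_y(\R)^+$ is Zariski dense in the connected group $\KK_y(\CC)$. So the condition also holds for some $k_1\in\KK_y(\R)^+$. Put $g_1=k_1g_0\in G^+$. Then $z_1=(s,g_1)$ is a transverse point of $Z$, and $\phi(z_1)=g_0^{-1}y\in D_M$.

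\smallskip
\textit{Step 3 (Rational translates).}
Since $\tau|_Z$ is a submersion at $z_1$, a neighbourhood of $z_1$ in $U$ has a holomorphic parametrization
\[
\Omega\times\Delta\longrightarrow U,\qquad (g,t)\longmapsto(\sigma(g,t),g),\qquad \sigma(g_1,0)=s,
\]
where $\Omega$ is a neighbourhood of $g_1$ in $G$ and $\Delta$ is a polydisc, possibly a point. Shrink $\Omega$ and $\Delta$ so that $\sigma(g,t)$ always lies over $O$, the map $\tilde\Phi$ has maximal rank at $\sigma(g,t)$, and
\[
x(g,t):=g^{-1}\tilde\Phi(\sigma(g,t))\in D_M .
\]
The last condition can be met because $D_M$ is open in $\check D_M$.

Choose $\gamma\in\GG(\Q)^+$ whose image in $G$, also denoted by $\gamma$, lies in $\Omega$. Then $\tilde\Phi(\sigma(\gamma,t))\in\gamma D_M$ for all $t$. So the image $C_\gamma$ of $\sigma(\gamma,\Delta)$ in $S$ is a non-empty subset of $O\cap\HLM$. \qed

\subsection{Proof of Theorem \ref{main} (ii)}
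Now \eqref{strong} holds, and hence so does \eqref{weak}. We keep the notation of \S\ref{proofi}, and show that $C_\gamma$ lies in a typical component once $\Omega$ is small enough.

\smallskip
\textit{Step 1 (An open condition).}
Consider the rational representation $\Lambda=\bigwedge^\bullet\Lie\GG$ of $\GG^\ad$. The subspaces $F^0_x\subset\Lambda_\CC$ form an algebraic vector bundle over $\check D$. For $x\in D$ the Hodge structure on $\Lambda$ has weight zero, so a rational vector lies in $F^0_x$ exactly when $\MT(x)$ fixes it. Put
\[
\Lambda_0=\bigcap_{x\in\check D_M}F^0_x .
\]
The point $z_1\in U$ lies over a general point. By Proposition \ref{key}(ii) the plaque $\{g_1\}\times\Delta$ is Zariski dense in $Z$, so its image $x(g_1,\Delta)$ under $\phi$ is Zariski dense in $\check D_M$. Since $\Lambda$ has finite dimension, there are $t_1,\dots,t_r\in\Delta$ such that
\begin{equation}\label{open}
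F^0_{x(g,t_1)}\cap\dots\cap F^0_{x(g,t_r)}=\Lambda_0
\end{equation}
holds for $g=g_1$. The left side contains $\Lambda_0$ for every $g$, and its dimension is upper semicontinuous in $g$. So we may shrink $\Omega$ until \eqref{open} holds for all $g\in\Omega$. We now choose $\gamma$ as in \S\ref{proofi}.

\smallskip
\textit{Step 2 (The Mumford--Tate group).}
Let $\NN\subset\M$ be the generic Mumford--Tate group of the family $t\mapsto x(\gamma,t)$, attained at $t_0\in\Delta$. We claim that $\NN=\M$.

Let $\lambda\in\Lambda$ span the top exterior power of $\Lie\NN$. Being connected and reductive, $\NN$ fixes $\lambda$. So $\lambda\in F^0_{x(\gamma,t)}$ for all $t$, and $\lambda\in\Lambda_0$ by \eqref{open}. Some point of $D_M$ has Mumford--Tate group $\M$, so $\M$ fixes $\lambda$ and therefore normalizes $\NN$. Every point of $D_M$ is an $\M(\R)^+$-conjugate of $x(\gamma,t_0)$, and hence factors through $\NN_\R$. This proves the claim.

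\smallskip
\textit{Step 3 (Typicality).}
The connected complex manifold $C_\gamma$ lies in some component $Y$ of $\HLM$. At every point of $Y$ the Mumford--Tate group has dimension at most $\dim\M$, and at $s'=\sigma(\gamma,t_0)$ it equals $\gamma\M\gamma^{-1}$. So $s'$ is Hodge generic on each local branch of $Y$. It follows that $Y$ has generic Hodge datum $(\gamma\M\gamma^{-1},\gamma D_M)$, and that $\tilde\Phi$ maps the germ of $Y$ at $s'$ into $\gamma D_M$. Near $s'$ the preimage of $\gamma D_M$ is $C_\gamma$, so $Y$ coincides with $C_\gamma$ there.

Hence $\dim\Phi(Y^\an)$ is the rank of $\Phi$ on $C_\gamma$. This rank is $\dim(A\cap B)$, computed at the transverse points $(\sigma(\gamma,t),\gamma)$, where $\dim A=\dim\Phi(S^\an)$. We conclude that
\[
\dim\Phi(Y^\an)=\dim A+\dim B-\dim E=\dim\Phi(S^\an)+\dim D_M-\dim D .
\]
Thus $Y$ is a typical component of $\HLM$, and it meets $O$. \qed

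\end{document}
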